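\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\kk}{{\mathbf k}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbH}{{\mathbb H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\SC}{SC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\colim}{colim}

\title{The Center of the Hochschild Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
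The Hochschild complex of an $E_d$-algebra $A$ is an $E_{d+1}$-algebra, so it
has a Hochschild complex of its own. We identify this second complex with the
commutant of the enveloping algebra of the Swiss Cheese action on $A$. We then
prove a cochain version of M\"uger's theorem: the enveloping algebra is a matrix
algebra, and the second complex is the ground field. This holds in every
dimension $d$ for finite dimensional local complete intersections and for
cochains on $d$-connected homogeneous spaces, in any characteristic, and for
$d$-connected rationally elliptic spaces. For $d=1$ it also holds for manifolds
which are elliptic at a prime and for finite dimensional local Hopf algebras.
Among finite dimensional local Gorenstein algebras, the first assertion
characterizes complete intersections.
\end{abstract}

~\\
{\it 2020 MSC: 18N70, 16E40, 55P50.}

\tableofcontents

\section{Introduction}

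Deligne's conjecture and its generalizations allow one to regard the Hochschild
complex as a derived center. Let $A$ be an $E_d$-algebra over a field $\kk$ and
let $C_d(A)$ be its Hochschild complex. For $d=1$ this is the usual cochain
complex $C^{\bullet}(A,A)$. M. Kontsevich \cite{Km} conjectured that the pair
$(C_d(A),A)$ is an algebra over the Swiss Cheese operad $\SC_{d+1}$ and that it
is universal among such pairs. For $d=1$ the action was constructed by
V. Dolgushev, D. Tamarkin and B. Tsygan \cite{DTT}. The general case, together
with the universality, is due to J. Thomas \cite{Thomas}.

In particular $C_d(A)$ is an $E_{d+1}$-algebra, and the construction can be
repeated. The resulting complex
\begin{equation}\label{double}
C_{d+1}(C_d(A))
\end{equation}
is of interest for two reasons. First, it governs the deformations of the
structure provided by Deligne's conjecture. Second, it is expected to be small.
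M. M\"uger \cite{Mu} proved that the Drinfeld center of a complex spherical
fusion category is modular, that is, its own center is trivial. L. Kong,
X.-G. Wen and H. Zheng \cite{KWZ} argued on physical grounds that the center of
a center is trivial in every dimension.

On the level of cohomology the expectation is supported by a well known
computation. For $d=1$ it underlies Tamarkin's proof \cite{Tam} of the formality
theorem.

\begin{Proposition}\label{toy}
Let $W$ be a finite dimensional graded vector space. Equip
$P=\Sym(W\oplus W^*[-d])$ with the canonical Poisson bracket of degree $-d$. If
$\kk$ has characteristic zero, then the Poisson cohomology of $P$ is $\kk$.
\end{Proposition}

\begin{proof}
The bracket is nondegenerate, so it identifies the Poisson complex with the de
Rham complex of $P$. The claim is now the Poincar\'e lemma.
\end{proof}

In characteristic $p$ the proposition fails, because the $p$-th powers of even
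elements have zero bracket with everything. We show that on the level of cochains
the expected answer is nevertheless correct, in any characteristic, for several
large classes of singular and noncommutative algebras.

To state the result, let $\bbH\subset\bbR^{d+1}$ be the closed upper half-space.
Denote by $\cU$ the factorization homology of $\bbH\setminus\{0\}$ with
coefficients in the Swiss Cheese algebra $(C_d(A),A)$. The radial direction makes
$\cU$ an associative algebra which acts on $A$. We call $\cU$ the {\it enveloping
algebra}. For $d=1$ it is $A\otimes_{C_1(A)}A^{\rm op}$, acting by left and right
multiplication.

Our main result is the following.

\begin{Theorem}\label{main}
Let $d\ge1$ and let $A$ be one of the following algebras.
\begin{enumerate}
\item[(i)] $A$ is a finite dimensional commutative local complete intersection
with residue field $\kk$.
\item[(ii)] $A=C^{\bullet}(X;\kk)$, where ${\rm char}\,\kk=0$ and $X$ is a
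$d$-connected space whose total rational homology and total rational homotopy are
finite dimensional.
\item[(iii)] $A=C^{\bullet}(X;\kk)$, where $X$ is a $d$-connected homogeneous
space of a compact connected Lie group.
\item[(iv)] $d=1$ and $A=C^{\bullet}(X;\kk)$, where ${\rm char}\,\kk=p>0$, $X$ is
a simply connected closed manifold, and $H_{\bullet}(\Omega X;\kk)$ is a finite
module over a finitely generated central subalgebra.
\item[(v)] $d=1$ and $A$ is a finite dimensional local Hopf algebra.
\end{enumerate}
Then the action map and the unit map
$$
\cU\to\End_{\kk}(A)\,,\qquad \kk\to C_{d+1}(C_d(A))
$$
are quasi-isomorphisms.
\end{Theorem}

For a closed manifold $X$ as above, the cohomology of $C_1(A)$ is the
Chas--Sullivan string topology algebra \cite{CJ}, and $C_d(A)$ is the brane
topology algebra of the space of maps $S^d\to X$ \cite{GTZ}. The hypothesis in
(iv) is the ellipticity of the loop homology in the sense of \cite{FHT-ell}. Case
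(v) includes the group algebras of finite $p$-groups in characteristic $p$.

The second assertion of Theorem \ref{main} follows from the first one by a
formula which needs no hypotheses on $A$.

\begin{Theorem}\label{formula}
For every $E_d$-algebra $A$ there is a quasi-isomorphism of algebras
$C_{d+1}(C_d(A))\simeq\End_{\cU}(A)$.
\end{Theorem}

The first assertion does need a hypothesis, and in case (i) ours is sharp among
Gorenstein algebras.

\begin{Theorem}\label{converse}
Let $d\ge1$ and let $A$ be a finite dimensional commutative local Gorenstein
algebra with residue field $\kk$. The map $\cU\to\End_{\kk}(A)$ is a
quasi-isomorphism if and only if $A$ is a complete intersection.
\end{Theorem}

Theorem \ref{main} has the following consequences for the structure given by
Deligne's conjecture.

\begin{Corollary}\label{inner}
Let $A$ be as in Theorem \ref{main} and put $B=C_d(A)$.
\begin{enumerate}
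\item The complex of derived $E_{d+1}$-derivations of $B$ is quasi-isomorphic to
$(B/\kk)[d]$.
\item Unless $B\simeq\kk$, the $E_{d+1}$-structure on $B$ does not extend to an
$E_{d+2}$-structure.
\end{enumerate}
\end{Corollary}

The proof of Theorem \ref{main} uses a family of algebras $\cU(U)$ acting on $A$,
indexed by the open subsets $U$ of a $d$-dimensional disc. The universal property
of $C_d(A)$ says that the algebra of a concentric smaller disc is the commutant
of the algebra of its complement. We enlarge the smaller disc in $d$ steps until
its complement is empty, and we show that this property survives each step.

\subsection{Remarks on earlier work and on the scope of the theorem}
The closest earlier result is due to D. Beraldo \cite{Ber}. It concerns $d=1$,
characteristic zero, and bounded derived stacks with perfect cotangent complex.
For an affine scheme of this kind he identifies the Drinfeld center of the
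category of modules over Hochschild cochains with a category of derived
$D$-modules on the loop scheme. So, for $d=1$ and characteristic zero, case (i)
falls within the range of his theorem. Following Beraldo, A. Jiang \cite{Jiang}
showed that for a smooth commutative algebra $A$ the product
$A\otimes_{C_1(A)}A$ is the ring of differential operators.

The equality between the algebra of a region and the commutant of the
complementary region is called Haag duality in algebraic quantum field theory.
Its relation to modularity goes back to \cite{KLM}. The finiteness conditions
that we use come from the work of W. Dwyer, J. Greenlees and S. Iyengar
\cite{DGI}, \cite{DGI2}. Theorem \ref{converse} relies on a theorem of B. Briggs,
S. Iyengar, J. Letz and J. Pollitz \cite{BILP}.

We do not prove that (\ref{double}) is trivial for all algebras, and this is
false: it equals $\kk\times\kk$ for $A=\kk\times\kk$. Theorem \ref{converse}
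concerns only the enveloping algebra. We have not determined (\ref{double}) for
commutative local algebras which are not complete intersections, or for
rationally hyperbolic manifolds.

~\\
{\bf Notation and conventions.}
Complexes are graded cohomologically. All tensor products, colimits and complexes
$\Hom$, $\End$ are derived, and ``equivalence'' means quasi-isomorphism. Algebras
are unital. We use the version of $\SC_{d+1}$ in which a configuration in the
half-disc may contain no small half-discs. If $A$ is an $E_{\infty}$-algebra and
$K$ is a space, $K\otimes A$ is their tensor product in $E_{\infty}$-algebras.
For an $R$-module $N$, we write $\thick_R(N)$ for the class of modules obtained
from $N$ by finitely many shifts, cones and retracts. Thus $\thick_R(R)$ consists
of the perfect modules.

\subsection{Organization of the paper}
Section \ref{review} lists the facts about factorization homology that we need.
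In Section \ref{net} we introduce the algebras $\cU(U)$ and prove a gluing
formula for them. Theorem \ref{formula} is proved in Section \ref{pf-formula}.
In Section \ref{haag} we reduce the computation of $\cU$ to $d$ algebraic
conditions on $A$. Up to this point $A$ is arbitrary. Section \ref{constr} gives
criteria for these conditions, and Section \ref{pf-main} contains the proofs of
the remaining statements. A nilpotence lemma is placed in the Appendix.

\section{Review of factorization homology}\label{review}

Let $(B,A)$ be an $\SC_{d+1}$-algebra. Every open subset $O\subset\bbH$ is a
framed manifold with boundary. We write $\cF(O)$ for its factorization homology
with coefficients in $(B,A)$. The following facts can be found in \cite{AF},
\cite{AFT} and \cite{Horel}.

{\bf F1.} $\cF$ is functorial for inclusions and takes disjoint unions to tensor
products. Its value is $B$ on a ball in the interior and $A$ on a half-ball
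centered on the boundary. An inclusion which is an isotopy equivalence of
manifolds with boundary induces an equivalence.

{\bf F2.} The value of $\cF$ on a cylinder $K\times\bbR$ is an associative
algebra. The value on an open set with a collared end $K\times\bbR$ is a module
over this algebra. These structures are natural for inclusions which respect the
collars, they are multiplicative for disjoint unions, and the actions at
different ends commute.

{\bf F3} (excision). If $O=O_+\cup O_-$ is a collar gluing along
$O_+\cap O_-=K\times\bbR$, then the natural map
$$
\cF(O_+)\otimes_{\cF(K\times\bbR)}\cF(O_-)\to\cF(O)
$$
is an equivalence.

{\bf F4.} The value of $\cF$ on a collar $L\times[0,1)$ of an open set
$L\subset\partial\bbH$ is $\int_LA$. If $A$ is an $E_{\infty}$-algebra, then
$\int_LA\simeq L\otimes A$, naturally in $L$.

The Hochschild complex of an $E_n$-algebra $E$ is
\begin{equation}\label{def-C}
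C_n(E)=\End_{\int_{\bbR^n\setminus0}E}(E)\,,
\end{equation}
where the multiplication in $\int_{\bbR^n\setminus0}E$ is radial. By a theorem of
J. Francis \cite{Fr} (see also \cite[Section 7.3.5]{HA}) there is a fiber
sequence
\begin{equation}\label{francis}
\Der_{E_n}(E)[-n]\to C_n(E)\to E\,,
\end{equation}
in which the second map is the evaluation at the unit.

\section{The algebras $\cU(U)$}\label{net}

\subsection{Definition}
Let $D$ be the unit hemisphere in $\bbH$. Polar coordinates give
$\bbH\setminus\{0\}=D\times(0,\infty)$, and we denote the second coordinate by
$r$. For an open set $U\subset D$ put
$$
\cU(U)=\cF(U\times(0,\infty))\,,\qquad \cU=\cU(D)\,.
$$
By {\bf F2} these are associative algebras, and $A=\cF(\bbH)$ is a module over
each of them. We write factors with larger $r$ on the left, so $A$ is a left
module.

If $U$ and $V$ are disjoint, then $A$ is a module over
$\cU(U\sqcup V)=\cU(U)\otimes\cU(V)$. This gives a map of algebras
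\begin{equation}\label{h}
\cU(V)\to\End_{\cU(U)}(A)\,.
\end{equation}

Identify $D$ with the closed unit ball in $\bbR^d$ by the vertical projection.
For an open set $K\subset S^{d-1}=\partial D$ define
$$
U_K=\{\,y\in D\ :\ |y|>1/2,\ \ y/|y|\in K\,\}\,,\qquad
V_K=D\setminus\overline{U_K}\,.
$$
Denote the map (\ref{h}) for this pair by
$$
h_K:\cU(V_K)\to\End_{\cU(U_K)}(A)\,.
$$
Both sides are contravariant in $K$. The set $V_K$ is disjoint from $U_{K'}$ for
every $K'\subset K$. Therefore the maps $h_K$ form a natural transformation of
diagrams of algebras.

For $K=S^{d-1}$ the set $V_K$ is an open disc and $U_K$ is a collar of
$\partial D$. By {\bf F1}, {\bf F4} and (\ref{def-C}), the map $h_K$ has the form
$B\to C_d(A)$. The Swiss Cheese version of Deligne's conjecture is used in the
following form.

\begin{Theorem}[\cite{Thomas}; see also \cite{Horel} and {\cite[Section 5.3.1]{HA}}]
\label{SC}
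For every $E_d$-algebra $A$ there is a universal $\SC_{d+1}$-algebra $(B,A)$
extending $A$. Its action map $h_{S^{d-1}}:B\to C_d(A)$ is an equivalence.
\end{Theorem}

From now on $(B,A)$ is this universal algebra.

\subsection{Gluing}

\begin{Lemma}\label{interval}
Let $U\subset D$ be open, let $J\subset(0,\infty)$ be an open interval, and let
$O\subset U\times J$ be open. If the fiber of $O$ over every point of $U$ is a
nonempty interval, then $\cF(O)\to\cF(U\times J)$ is an equivalence.
\end{Lemma}

\begin{proof}
A partition of unity gives a smooth section of $O\to U$. Contract each fiber of
$U\times J$ towards this section until the image lies in a tubular neighborhood
contained in $O$. This isotopy of embeddings maps $O$ into itself, because the
fibers of $O$ are intervals. So the inclusion is an isotopy equivalence.
\end{proof}

\begin{Lemma}\label{glue}
For open sets $U_1,U_2\subset D$ the multiplication map
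$$
\cU(U_1)\otimes_{\cU(U_1\cap U_2)}\cU(U_2)\to\cU(U_1\cup U_2)
$$
is an equivalence.
\end{Lemma}

\begin{proof}
Put $U=U_1\cup U_2$ and consider the open set
$$
O=U_2\times(0,1)\ \cup\ (U_1\cap U_2)\times(0,\infty)\ \cup\ U_1\times(2,\infty)\,.
$$
It is a collar gluing of $O_+=O\cap\{r>1\}$ and $O_-=O\cap\{r<2\}$ along
$(U_1\cap U_2)\times(1,2)$. By Lemma \ref{interval} the inclusions
$$
O_+\subset U_1\times(1,\infty)\,,\qquad O_-\subset U_2\times(0,2)\,,\qquad
O\subset U\times(0,\infty)
$$
induce equivalences. The first two are $\cU(U_1\cap U_2)$-linear. By naturality,
these equivalences identify the excision map for $O$ with the multiplication
map.
\end{proof}

\section{Proof of Theorem \ref{formula}}\label{pf-formula}

Put $U=U_{S^{d-1}}$, $V=V_{S^{d-1}}$ and $R=\cU(U)$. Let $q$ be the point of the
vertical axis with $r=2$, and let $b\subset V\times(1,3)$ be a small ball around
$q$. Put
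$$
E=\cF(b\setminus q)\,,\qquad Y=\cF(\bbH\setminus q)\,.
$$
Then $B=\cF(b)$ is a left $E$-module, and $C_{d+1}(B)=\End_E(B)$ by
(\ref{def-C}). The ends of $\bbH\setminus q$ at infinity and at $q$ make $Y$ a
$(\cU,E)$-bimodule. Excision gives an equivalence of $\cU$-modules
\begin{equation}\label{YB}
Y\otimes_EB\simeq A\,.
\end{equation}
Let $\eta:B\to\Hom_{\cU}(Y,A)$ be the $E$-linear map adjoint to (\ref{YB}).

\begin{Lemma}\label{unit}
The map $\eta$ is an equivalence.
\end{Lemma}

\begin{proof}
Consider the open sets
$$
N=\{r<1\}\ \cup\ U\times(0,\infty)\,,\qquad O=N\cup\{r>3\}\,.
$$
The set $N$ is star-shaped, so $\cF(N)\to\cF(\bbH)=A$ is an equivalence of
$R$-modules. The complement of $O$ is the closed ball $\overline V\times[1,3]$,
which contains $q$ in its interior. Hence $\cF(O)\to Y$ is an equivalence of
$\cU$-modules.

Cut $O$ along $U\times(1,3)$. By Lemma \ref{interval} the outer part has
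factorization homology $\cU$. So excision shows that the inclusion
$N\subset\bbH\setminus q$ induces an equivalence
$\cU\otimes_R\cF(N)\simeq Y$. Therefore
$$
\Hom_{\cU}(Y,A)\simeq\Hom_R(\cF(N),A)\simeq\End_R(A)\,.
$$

Under this equivalence $\eta$ is adjoint to the $R$-linear map
$\cF(b)\otimes\cF(N)\to A$ induced by $b\sqcup N\subset\bbH$. This inclusion
factors through $V\times(1,\infty)\sqcup N$, and $\cF(b)\simeq\cU(V)$. The map
$$
\cU(V)\otimes\cF(N)\to A
$$
so obtained is $\cU(V)\otimes R$-linear and extends the equivalence
$\cF(N)\to A$. So it is the action of $\cU(V)$ on the $R$-module $A$. We conclude
that $\eta$ is identified with $h_{S^{d-1}}$, which is an equivalence by Theorem
\ref{SC}.
\end{proof}

By (\ref{YB}) the functor $Y\otimes_E-$ induces a map of algebras
$\End_E(B)\to\End_{\cU}(A)$. By adjunction this map is
$$
\Hom_E(B,B)\stackrel{\eta_*}{\longrightarrow}\Hom_E(B,\Hom_{\cU}(Y,A))
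\simeq\Hom_{\cU}(Y\otimes_EB,A)\,.
$$
It is an equivalence by Lemma \ref{unit}. Theorem \ref{formula} is proved. $\Box$

\section{Haag duality}\label{haag}

The action map $\cU\to\End_{\kk}(A)$ is $h_{\emptyset}$. In this section we pass
from $h_{S^{d-1}}$ to $h_{\emptyset}$ through a chain of intermediate regions.

\subsection{The regions}
Identify $S^{d-1}$ with the boundary of the cube $[-1,1]^d$ by the central
projection. Denote the coordinates on the cube by $\theta_1,\dots,\theta_d$. Put
$$
K_j=\partial([-1,1]^j)\times(-1/2,1/2)^{d-j}\,,\qquad 0\le j\le d\,.
$$
Thus $K_d=S^{d-1}$, $K_0=\emptyset$, and $K_j$ is a thickened $(j-1)$-sphere. For
$1\le j\le d$ put
$$
P_j=K_j\cap\{\theta_j>-1/2\}\,,\qquad Q_j=K_j\cap\{\theta_j<1/2\}\,.
$$
These are standard open balls in $S^{d-1}$. Their union is $K_j$, their
intersection is $K_{j-1}$, and the same relations hold for the closures. Hence
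\begin{equation}\label{regions}
\begin{array}{ll}
U_{P_j}\cup U_{Q_j}=U_{K_j}\,,\quad & U_{P_j}\cap U_{Q_j}=U_{K_{j-1}}\,,\\[3pt]
V_{P_j}\cap V_{Q_j}=V_{K_j}\,, & V_{P_j}\cup V_{Q_j}=V_{K_{j-1}}\,.
\end{array}
\end{equation}
Write
$$
R_j=\cU(U_{K_j})\,,\qquad S_j=\cU(U_{P_j})\,,\qquad T_j=\cU(U_{Q_j})\,.
$$
By {\bf F4} these algebras depend only on $A$. Lemma \ref{glue} gives an
equivalence of $(S_j,T_j)$-bimodules
\begin{equation}\label{RST}
R_j\simeq S_j\otimes_{R_{j-1}}T_j\,.
\end{equation}

\begin{Lemma}\label{half}
The module $A$ is freely generated by its unit over each of the algebras $S_j$
and $T_j$. The maps $h_{P_j}$ and $h_{Q_j}$ are equivalences.
\end{Lemma}

\begin{proof}
Let $W$ be one of $U_{P_j}$, $U_{Q_j}$, $V_{P_j}$, $V_{Q_j}$. Then
$W\times(0,\infty)$ is diffeomorphic to a half-space, so its inclusion into
$\bbH$ is an isotopy equivalence. In other words, the map $\cU(W)\to A$,
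$u\mapsto u\cdot1$, is an equivalence. This proves the first claim.

It follows that the evaluation at $1$ is an equivalence $\End_{S_j}(A)\to A$. Its
composition with $h_{P_j}$ is the equivalence $\cU(V_{P_j})\to A$. The same
argument applies to $Q_j$.
\end{proof}

\subsection{The inductive step}
The following notion is called effective constructibility in \cite{DGI}.

\begin{Definition}
Let $R$ be an algebra and let $A$ be a left $R$-module. A left $R$-module $M$ is
{\rm constructible} (from $A$) if the $R$-linear evaluation map
$$
\ve_M:\Hom_R(A,M)\otimes_{\End_R(A)}A\to M
$$
is an equivalence.
\end{Definition}

For $1\le j\le d$ let $M_j$ be the coinduced left $R_j$-module
$$
M_j=\Hom_{S_j}(R_j,A)\,.
$$

\begin{Proposition}\label{step}
As a map of complexes, $h_{K_{j-1}}$ is equivalent to a composition
$\ve_{M_j}\circ\phi_j$. If $h_{K_j}$ is an equivalence, then so is $\phi_j$.
\end{Proposition}

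\begin{proof}
We drop the index $j$ and write $R'=R_{j-1}$. The naturality of $h$ gives a
commutative square
$$
\begin{CD}
\cU(V_P)\otimes_{\cU(V_{K_j})}\cU(V_Q) @>>> \cU(V_{K_{j-1}})\\
@V{\phi}VV @VV{h_{K_{j-1}}}V\\
\End_S(A)\otimes_{\End_R(A)}\End_T(A) @>{c}>> \End_{R'}(A)\,.
\end{CD}
$$
Here $c$ is the composition of endomorphisms, and $\phi$ is induced by $h_P$,
$h_{K_j}$ and $h_Q$. The upper arrow is an equivalence by (\ref{regions}) and
Lemma \ref{glue}. If $h_{K_j}$ is an equivalence, then so is $\phi$, by Lemma
\ref{half}.

It remains to identify $c$ with $\ve_M$. Let $e:M\to A$ be the evaluation at the
unit of $R$. It is $S$-linear, and the composition with $e$ gives an equivalence
$$
\Hom_R(A,M)\simeq\Hom_S(A,A)\,.
$$
By (\ref{RST}) we have $R\otimes_TA\simeq S\otimes_{R'}A$. So the composition
with $e$ also gives an equivalence
$$
\Hom_T(A,M)\simeq\Hom_S(R\otimes_TA,A)\simeq\Hom_{R'}(A,A)\,.
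$$
Both equivalences commute with the restriction of scalars and with
precomposition. They identify $c$ with the composition map
$$
\Hom_R(A,M)\otimes_{\End_R(A)}\Hom_T(A,A)\to\Hom_T(A,M)\,.
$$
Since $A$ is free of rank one over $T$, the functor $\Hom_T(A,-)$ is the
forgetful functor to complexes. So this map is $\ve_M$.
\end{proof}

\begin{Corollary}\label{criterion}
If $M_1,\dots,M_d$ are constructible, then $\cU\to\End_{\kk}(A)$ is an
equivalence. If, in addition, $H^{\bullet}(A)$ is nonzero and finite dimensional,
then $\kk\to C_{d+1}(C_d(A))$ is an equivalence.
\end{Corollary}

\begin{proof}
The map $h_{K_d}$ is an equivalence by Theorem \ref{SC}. Proposition \ref{step}
and descending induction show that $h_{K_0}=h_{\emptyset}$ is an equivalence. If
$H^{\bullet}(A)$ is nonzero and finite dimensional, then
$\End_{\End_{\kk}(A)}(A)\simeq\kk$ by Morita theory. Now apply Theorem
\ref{formula}.
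\end{proof}

\noindent
{\bf Remark.} The complex $\End_{R_j}(A)$ is the Hochschild complex $C_j(A)$ of
the underlying $E_j$-algebra. So the constructibility of $M_j$ says that
$$
A\otimes_{C_j(A)}A\simeq C_{j-1}(A)\,,
$$
where $C_0(A)=\End_{\kk}(A)$. Each Hochschild complex is then a bar construction
on the next one.

\section{Constructible modules}\label{constr}

The map $\ve_M$ is a natural transformation between exact functors of $M$, and
$\ve_A$ is an equivalence. Hence every module in $\thick_R(A)$ is constructible.

\subsection{The case $j=1$}
Here $R_0=\kk$. The algebra $R_1=S_1\otimes T_1$ is $A^e=A\otimes A^{\rm op}$,
and $A$ is the diagonal bimodule. Call $A$ {\it Frobenius} if $H^{\bullet}(A)$ is
finite dimensional and $A^*$ is equivalent to a shift of $A$ both as a left
module and as a right module.

\begin{Lemma}\label{frob}
Let $A$ be Frobenius. The following conditions are equivalent:
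\begin{enumerate}
\item $A^e\in\thick_{A^e}(A)$;
\item $M_1$ is constructible;
\item $\ve_{M_1}$ is surjective on cohomology.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $M_1=\Hom_{\kk}(T_1,A)\simeq S_1\otimes T_1^*$. This is a shift of the
free module $A^e$. So (1) implies (2), and (2) implies (3).

Assume (3). Since $M_1$ is free, $\ve_{M_1}$ has an $A^e$-linear section. The
right $\End_{A^e}(A)$-module $\Hom_{A^e}(A,M_1)$ is a filtered colimit of perfect
modules. Hence the source of $\ve_{M_1}$ is a filtered colimit of modules in
$\thick_{A^e}(A)$. The module $M_1$ is compact, so the section factors through
one of them. This gives (1).
\end{proof}

\subsection{Commutative algebras}
Let $A$ be an $E_{\infty}$-algebra. By {\bf F4},
$$
R_j=S^{j-1}\otimes A\,,\qquad M_j=\Hom_A(R_j,A)\,.
$$
The map $A\to R_j$ comes from a base point of the sphere. The module structure on
$A$ comes from the augmentation $R_j\to A$, which collapses the sphere. Note that
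$S^j\otimes A\simeq A\otimes_{R_j}A$.

\begin{Lemma}\label{tower}
Put $R=R_j$. Suppose that there is a tower of $R$-modules
$\dots\to I_2\to I_1\to R$ with the following properties:
\begin{enumerate}
\item[{\bf A}] the cone $R/I_m$ of $I_m\to R$ lies in $\thick_R(A)$ for all $m$;
\item[{\bf B}] in each fixed degree, the cohomology of the complexes
$\Hom_A(I_m,A)$ and $\Hom_A(A\otimes_RI_m,A)$ vanishes for large $m$.
\end{enumerate}
Then $M_j$ is constructible.
\end{Lemma}

\begin{proof}
Since $R$ is commutative, $N\mapsto N^{\vee}=\Hom_A(N,A)$ is an exact
contravariant functor from $R$-modules to $R$-modules. It sends $A$ to $A$ and
$R$ to $M_j$. By {\bf A} the fiber of $M_j\to I_m^{\vee}$ lies in $\thick_R(A)$,
so it is constructible. Hence the cone of $\ve_{M_j}$ maps by an equivalence to
the cone of $\ve_{I_m^{\vee}}$, compatibly in $m$. Passing to the colimit, we
identify it with the cone of
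$$
\big(\colim_m\Hom_R(A,I_m^{\vee})\big)\otimes_{\End_R(A)}A\to\colim_mI_m^{\vee}\,.
$$
We have $\Hom_R(A,I_m^{\vee})\simeq\Hom_A(A\otimes_RI_m,A)$. So both colimits
vanish by {\bf B}.
\end{proof}

\subsection{Simply connected algebras}\label{sconn}
Call a dg algebra $\Lambda$ {\it simply connected} if its cohomology has finite
type, $H^{<0}(\Lambda)=0$, $H^0(\Lambda)=\kk$ and $H^1(\Lambda)=0$. We recall
some standard facts \cite{FHT-dga}. Such an algebra has an associative model of
finite type with $\Lambda^{<0}=0$, $\Lambda^0=\kk$ and $\Lambda^1=0$. A module
$N$ with cohomology in degrees $\ge m$ has a minimal semifree resolution, whose
generators have degrees $\ge m$. Consequently:

--- if $N'$ has cohomology in degrees $\ge0$, then $N'\otimes_{\Lambda}N$ has
cohomology in degrees $\ge m$;

--- if $N'$ has cohomology in degrees $\le n$, then $\Hom_{\Lambda}(N,N')$ has
cohomology in degrees $\le n-m$;

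--- $N$ is perfect if and only if $\kk\otimes_{\Lambda}N$ has finite dimensional
cohomology.

In particular, suppose that $A$ and $R_j$ are simply connected and that
$H^{\bullet}(A)$ is finite dimensional. Then {\bf B} holds as soon as $I_m$ has
cohomology in degrees $\ge m$.

\section{Proof of Theorem \ref{main}}\label{pf-main}

In all five cases $H^{\bullet}(A)$ is nonzero and finite dimensional. By
Corollary \ref{criterion} it suffices to show that $M_1,\dots,M_d$ are
constructible.

\subsection{Complete intersections}
Let $A$ be as in (i). First let $j=1$. The argument here follows \cite{DGI2}.
Write $A=P/J$, where $P$ is a polynomial algebra, and put
$$
L=A\otimes_PA=(A\otimes A)\otimes_{P\otimes P}P\,.
$$
This is a perfect module over the local algebra $A\otimes A$, and $H^0(L)=A$ is
nonzero. Since $J$ is locally generated by a regular sequence,
$H^{-i}(L)=\wedge^i(J/J^2)$ is a free $A$-module of finite rank. The algebra
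$A\otimes A$ acts on it through the multiplication map. The Postnikov filtration
now shows that $L\in\thick_{A\otimes A}(A)$.

By Lemma \ref{nilp} of the Appendix, $A\otimes A\in\thick_{A\otimes A}(L)$. A
complete intersection is Gorenstein, so $A$ is Frobenius. By Lemma \ref{frob},
$M_1$ is constructible.

Now let $j\ge2$. Represent $R=S^{j-1}\otimes A$ by a cofibrant augmented
simplicial commutative $A$-algebra, with augmentation ideal $I$. Then
$$
I/I^2\simeq\mathbb L_{A/\kk}[j-1]\,,\qquad
I^m/I^{m+1}\simeq{\rm L}\Sym^m_A(I/I^2)\,.
$$
The cotangent complex $\mathbb L_{A/\kk}$ is perfect, because $A$ is a complete
intersection. Derived symmetric powers of a connective perfect complex are
perfect. Therefore $R/I^m\in\thick_R(A)$, which is {\bf A} for $I_m=I^m$.

The sphere $S^{j-1}$ is connected, so $\pi_0I=0$. In this situation Quillen's
convergence theorem \cite[Theorem 6.12]{Qu} states that $\pi_iI^m=0$ for $i<m$.
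The same vanishing holds for $A\otimes_RI^m$. Since $A$ is concentrated in degree
zero, the $A$-duals of both modules have cohomology in degrees $\ge m$. This is
{\bf B}, and Lemma \ref{tower} applies.

\subsection{Rationally elliptic spaces}
In case (ii) we may take $A$ to be the minimal Sullivan model $\Sym(W_1)$. The
space $W_1$ is finite dimensional and lies in degrees $\ge d+1$. Put
$W_j=W_1[j-1]$. For $j\le d$ it lies in degrees $\ge2$.

The map $A\to R_j$ has a minimal relative Sullivan model $A\otimes\Sym(W_j)$
whose augmentation ideal $I$ is generated by $W_j$. For $j=1$, take the elements
$1\otimes w-w\otimes1$ as generators. If the claim holds for $j<d$, then the
augmentation $R_j\to A$ has a minimal relative model $R_j\otimes\Sym(W_j[1])$.
Applying $A\otimes_{R_j}-$ to it gives the required model for $R_{j+1}$.

The $A$-module $I^m/I^{m+1}=A\otimes\Sym^m(W_j)$ has a finite basis. By
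minimality, the differential of a basis element involves only basis elements of
smaller degree. So this module is perfect, and {\bf A} holds for $I_m=I^m$. The
algebra $R_j$ is simply connected and $I^m$ lies in degrees $\ge m$. So {\bf B}
holds by Subsection \ref{sconn}.

\subsection{Homogeneous spaces}
In case (iii) write $X=G/H$. The group $H$ is connected, since $X$ is simply
connected. Put $C=C^{\bullet}(BH;\kk)$. We use the Eilenberg--Moore theorem in
the following form: cochains take homotopy pullbacks of spaces of finite type
over a simply connected base to pushouts of $E_{\infty}$-algebras. It gives
$\kk\otimes_C\kk\simeq C^{\bullet}(H;\kk)$, so $\kk$ is a perfect $C$-module.

For $j\le d$ the space ${\rm Map}(S^{j-1},X)$ is simply connected. By induction
on $j$, the same theorem identifies its cochain algebra with $R=R_j$. Let
$Z=\Omega^{j-1}X$ be the space of maps based at the coset $H$. It is a simply
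connected space with an action of $H$ and a fixed point, and
${\rm Map}(S^{j-1},X)=G\times_HZ$. The fibration $G\times_HZ\to X$, together with
its section, is pulled back from $EH\times_HZ\to BH$. Put
$\Lambda=C^{\bullet}(EH\times_HZ;\kk)$. This is an augmented $C$-algebra, and
$$
R\simeq A\otimes_C\Lambda\,,\qquad R\otimes_{\Lambda}C\simeq A\,.
$$

Choose a model of $\Lambda$ as in Subsection \ref{sconn} and put
$I_m=R\otimes_{\Lambda}\Lambda^{\ge m}$. The quotient $\Lambda/\Lambda^{\ge m}$
is finite dimensional, so it lies in $\thick_{\Lambda}(\kk)$. Since $\kk$ is
perfect over $C$, we have $\thick_{\Lambda}(\kk)\subset\thick_{\Lambda}(C)$.
Applying $R\otimes_{\Lambda}-$ we obtain {\bf A}. The module $I_m$ has cohomology
in degrees $\ge m$, which gives {\bf B}.

\subsection{Manifolds elliptic at a prime}
In case (iv) the algebra $A$ is Frobenius by Poincar\'e duality. So we need to
show that $A^e\in\thick_{A^e}(A)$. By Adams' theorem,
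$$
\Gamma:=\Ext_{A^e}(A,\kk)=\Ext_A(\kk,\kk)\cong H_{-\bullet}(\Omega X;\kk)\,.
$$
By hypothesis, $\Gamma$ is a finite module over a subalgebra generated by central
elements $z_1,\dots,z_s$ of negative degree. Replacing them by their squares, we
may assume that their degrees are even.

We first lift powers of the $z_i$ along the map $HH^{\bullet}(A,A)\to\Gamma$,
which is studied in \cite{FTV}. Choose a model of $A$ with $A^0=\kk$, $A^1=0$ and
$A^i=0$ for $i>\dim X$. Filter $C^{\bullet}(A,A)$ by the ideals
$C^{\bullet}(A,A^{\ge i})$. This gives a multiplicative spectral sequence with
finitely many columns and with
$$
E_2=H^{\bullet}(X;\kk)\otimes\Gamma\,.
$$
Its edge homomorphism is the above map. The element $1\otimes z_i$ is central in
$E_2$. If $z$ is an even central element of $E_r$, then
$d_r(z^p)=pz^{p-1}d_rz=0$, and the class of $z^p$ is central in $E_{r+1}$. Hence
a power of $z_i$ survives and is the image of a class
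$\zeta_i\in HH^{\bullet}(A,A)$. The algebra $\Gamma$ is still a finite module
over $\Pi=\kk[\zeta_1,\dots,\zeta_s]$.

The ring $\Pi$ acts by natural transformations on the derived category of
bimodules. Put $L_0=A$, and let $L_i$ be the cone of $\zeta_i$ acting on
$L_{i-1}$. Then $L_i\in\thick_{A^e}(A)$. Up to shifts, $\Ext_{A^e}(L_i,\kk)$ is
an extension of the kernel of $\zeta_i$ on $\Ext_{A^e}(L_{i-1},\kk)$ by its
cokernel. By induction, $\Ext_{A^e}(L_i,\kk)$ is a finite $\Pi$-module on which
$\zeta_1,\dots,\zeta_i$ act nilpotently. It is nonzero by the graded Nakayama
lemma.

Thus $\Ext_{A^e}(L_s,\kk)$ is nonzero and finite dimensional. It is dual to the
cohomology of $\kk\otimes_{A^e}L_s$, so $L_s$ is perfect by Subsection
\ref{sconn}. The $E_{\infty}$-algebra $A^e\simeq A\otimes A$ has finite
dimensional cohomology and is simply connected, so it lies in
$\thick_{A^e}(\kk)$. Lemma \ref{nilp} gives
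$$
A^e\in\thick_{A^e}(L_s)\subset\thick_{A^e}(A)\,.
$$

\subsection{Local Hopf algebras}
In case (v) the algebra $A$ is Frobenius by the Larson--Sweedler theorem. For a
left $A$-module $N$, regard $N\otimes A$ as a bimodule, with the diagonal left
action and with the right action on the second factor. This exact functor sends
$\kk$ to the diagonal bimodule. It sends $A$ to a free bimodule of rank one,
because the map $a\otimes b\mapsto\Delta(a)(1\otimes b)$ is bijective. Since $A$
is local and finite dimensional, $A\in\thick_A(\kk)$. Hence
$A^e\in\thick_{A^e}(A)$, and Lemma \ref{frob} applies.

Theorem \ref{main} is proved. $\Box$

\subsection{Proof of Theorem \ref{converse}}
One implication is case (i) of Theorem \ref{main}. Conversely, suppose that
$h_{\emptyset}$ is an equivalence. By Proposition \ref{step} for $j=1$, it
factors through $\ve_{M_1}$. So $\ve_{M_1}$ is surjective on cohomology. A finite
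dimensional local Gorenstein algebra is Frobenius, and Lemma \ref{frob} gives
$A^e\in\thick_{A^e}(A)$.

According to \cite[Theorem A]{BILP}, a commutative $\kk$-algebra of finite type
is locally a complete intersection if and only if $\thick_{A^e}(A)$ contains a
perfect complex with the same support as the diagonal. In our case the spectrum
of $A^e$ is a single point, so $A^e$ is such a complex. $\Box$

\subsection{Proof of Corollary \ref{inner}}
Apply (\ref{francis}) to $E=B$ and $n=d+1$. By Theorem \ref{main}, the complex
$\Der_{E_{d+1}}(B)[-d-1]$ is the fiber of the unit $\kk\to B$. This is (1).

Suppose that the structure on $B$ extends to an $E_{d+2}$-structure. The
additional multiplication is then a unital action of $B$ on itself in the
category of $E_{d+1}$-algebras. By the universal property of the center
\cite[Section 5.3.1]{HA}, the identity of $B$ factors through
$C_{d+1}(B)\simeq\kk$. Since $B$ is nonzero, $B\simeq\kk$. This is (2). $\Box$

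\appendix
\section{A nilpotence lemma}

The following statement is a special case of the tensor nilpotence argument of
M. Hopkins \cite{Hop}.

\begin{Lemma}\label{nilp}
Let $R\to\kk$ be an augmented $E_{\infty}$-algebra with $R\in\thick_R(\kk)$. Let
$L$ be a perfect $R$-module with $\kk\otimes_RL\not\simeq0$. Then
$R\in\thick_R(L)$.
\end{Lemma}

\begin{proof}
All tensor products are over $R$. Let $L^*=\Hom_R(L,R)$, and let $f:F\to R$ be
the fiber of the coevaluation $R\to L\otimes L^*$. After tensoring with $\kk$ the
coevaluation becomes a split injection of complexes of vector spaces. So
$f\otimes\kk=0$.

Consider the modules $N$ such that $f^{\otimes n}\otimes N=0$ for some $n$. This
class is closed under shifts and retracts. It is also closed under extensions.
Indeed, let $N'\to N\to N''$ be a fiber sequence with
$f^{\otimes a}\otimes N'=0$ and $f^{\otimes b}\otimes N''=0$. Then
$f^{\otimes b}\otimes N$ factors through $N'$, and therefore
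$f^{\otimes(a+b)}\otimes N=0$.

The class contains $\kk$, so it contains $R$. Thus $f^{\otimes n}=0$ for some
$n$, and $R$ is a retract of the cone of $f^{\otimes n}$. This cone is an
iterated extension of the modules $F^{\otimes i}\otimes L\otimes L^*$ with
$0\le i<n$. They lie in $\thick_R(L)$, because $F$ and $L^*$ are perfect.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} D. Ayala and J. Francis, Factorization homology of topological
manifolds, J. Topol. {\bf 8} (2015).

\bibitem{AFT} D. Ayala, J. Francis, and H.L. Tanaka, Factorization homology of
stratified spaces, Selecta Math. {\bf 23} (2017).

\bibitem{Ber} D. Beraldo, The center of the categorified ring of differential
operators, arXiv:1709.07867.

\bibitem{BILP} B. Briggs, S.B. Iyengar, J.C. Letz, and J. Pollitz, Locally
complete intersection maps and the proxy small property, Int. Math. Res. Not.
(2022); arXiv:2007.08562.

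\bibitem{CJ} R.L. Cohen and J.D.S. Jones, A homotopy theoretic realization of
string topology, Math. Ann. {\bf 324} (2002).

\bibitem{DTT} V.A. Dolgushev, D.E. Tamarkin, and B.L. Tsygan, Proof of Swiss
Cheese version of Deligne's conjecture, Int. Math. Res. Not. (2011);
arXiv:0904.2753.

\bibitem{DGI} W.G. Dwyer, J.P.C. Greenlees, and S. Iyengar, Duality in algebra
and topology, Adv. Math. {\bf 200} (2006).

\bibitem{DGI2} W.G. Dwyer, J.P.C. Greenlees, and S. Iyengar, Finiteness in
derived categories of local rings, Comment. Math. Helv. {\bf 81} (2006).

\bibitem{FHT-ell} Y. F\'elix, S. Halperin, and J.-C. Thomas, Elliptic Hopf
algebras, J. London Math. Soc. {\bf 43} (1991).

\bibitem{FHT-dga} Y. F\'elix, S. Halperin, and J.-C. Thomas, Differential graded
algebras in topology, in: Handbook of Algebraic Topology, North-Holland, 1995.

\bibitem{FTV} Y. F\'elix, J.-C. Thomas, and M. Vigu\'e-Poirrier, The Hochschild
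cohomology of a closed manifold, Publ. Math. IH\'ES {\bf 99} (2004).

\bibitem{Fr} J. Francis, The tangent complex and Hochschild cohomology of
$\mathcal E_n$-rings, Compos. Math. {\bf 149} (2013).

\bibitem{GTZ} G. Ginot, T. Tradler, and M. Zeinalian, Higher Hochschild
cohomology, brane topology and centralizers of $E_n$-algebra maps,
arXiv:1205.7056.

\bibitem{Hop} M.J. Hopkins, Global methods in homotopy theory, in: Homotopy
Theory (Durham, 1985), Cambridge Univ. Press, 1987.

\bibitem{Horel} G. Horel, Factorization homology and calculus \`a la Kontsevich
Soibelman, J. Noncommut. Geom. {\bf 11} (2017).

\bibitem{Jiang} A. Jiang, The derived ring of differential operators,
arXiv:2303.16083.

\bibitem{KLM} Y. Kawahigashi, R. Longo, and M. M\"uger, Multi-interval subfactors
and modularity of representations in conformal field theory, Comm. Math. Phys.
{\bf 219} (2001).

\bibitem{KWZ} L. Kong, X.-G. Wen, and H. Zheng, Boundary-bulk relation in
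topological orders, Nuclear Phys. B {\bf 922} (2017).

\bibitem{Km} M. Kontsevich, Operads and motives in deformation quantization,
Lett. Math. Phys. {\bf 48} (1999).

\bibitem{HA} J. Lurie, Higher Algebra, 2017.

\bibitem{Mu} M. M\"uger, From subfactors to categories and topology II, J. Pure
Appl. Algebra {\bf 180} (2003).

\bibitem{Qu} D. Quillen, On the (co-)homology of commutative rings, Proc. Sympos.
Pure Math. {\bf 17}, AMS, 1970.

\bibitem{Tam} D. Tamarkin, Another proof of M. Kontsevich formality theorem,
arXiv:math/9803025.

\bibitem{Thomas} J. Thomas, Kontsevich's Swiss cheese conjecture, Geom. Topol.
{\bf 20} (2016).

\end{thebibliography}

\end{document}
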